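\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Aup}{\mathcal{A}^{\mathrm{up}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hX}{\widehat{\mathcal{X}}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\last}[1]{\langle #1\rangle}
\DeclareMathOperator{\Inv}{Inv}
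\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}

\title{Upper cluster structures on cyclic symmetry loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The points of $\Gr(k,n)$ fixed by a cyclic shift of order $p$ form a disjoint union of products of Grassmannians. For $p\ge k$, Fraser proposed a generalized cluster structure on the component containing the totally positive points. We prove his conjecture in its strong form: the homogeneous coordinate ring of this component equals the upper generalized cluster algebra. We also remove the hypothesis $p\ge k$ and treat every component, provided the coordinate ring is given a suitable multigrading. On the component containing the totally positive points, every cluster is a total positivity test.
\end{abstract}
\maketitle

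\section*{Introduction}
Let $\rho$ be the cyclic shift on the Grassmannian $\Gr(k,n)$, and suppose that $n=p\ell$. The fixed points of $\rho^\ell$ form a {\sl cyclic symmetry locus}. Karp \cite{Karp} described this locus for $\ell=1$, and Fraser \cite{Fraser} studied it in general. Its components are products of Grassmannians. One of them, the {\sl distinguished component} $\cD=\cD_n(k,\ell)$, contains all of the totally nonnegative fixed points.

For $p\ge k$, Fraser defined a generalized cluster algebra $\cA_n(k,\ell)\subset\operatorname{Frac}\C[\cD]$ in the sense of Chekhov and Shapiro \cite{CS}. His main theorem \cite[Theorem 7.5]{Fraser} says that $\C[\cD]$ contains the variables one mutation away from the initial seed, and is contained in the Laurent ring of that seed. He conjectured that $\cA_n(k,\ell)\subseteq\C[\cD]\subseteq\Aup_n(k,\ell)$ \cite[Conjecture 7.6]{Fraser}, and expected the second inclusion to be an equality. He obtained the inclusions for $k=2$, for $(k,\ell)=(3,2)$, in a few cases of finite mutation type, and for $k=3$ after inverting the frozen variables. No cluster algebra was proposed for $p<k$ or for the other components.

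\medskip

First, we prove the conjecture together with the expected equality (cf.~Theorem~\ref{thm:D}):
\[
\cA_n(k,\ell)\subseteq\C[\cD_n(k,\ell)]=\Aup_n(k,\ell)\qquad\text{for all }k,\ell\ge2\text{ and }p\ge k .
\]
The frozen variables are not inverted.

Second, we remove the assumption $p\ge k$. If $p\mid k$ or $p\ge n-k$, then $\C[\cD]$ is again an upper generalized cluster algebra. In the remaining cases it is the diagonal subalgebra of a bigraded one. Writing $k=\alpha p+\beta$ with $0<\beta<p$, there are then two orbifold Ptolemy relations, of degrees $\beta$ and $p-\beta$. The passage to a bigraded ring cannot be avoided in general (cf.~Proposition~\ref{prop:no}). In all cases, each cluster is a test for total positivity (cf.~Corollary~\ref{cor:TP}).

Third, both results follow from a theorem about an arbitrary product $\prod_a\Gr(m_a,\ell)$, in which the eigenvalues of $\rho^\ell$ are replaced by any distinct nonzero numbers (cf.~Theorem~\ref{thm:main}). It covers every component of every cyclic symmetry locus, other than points and single Grassmannians.

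\medskip

The closest earlier results, apart from \cite{Fraser}, concern other rings with the same mutable quiver as $\cA_n(k,\ell)$. Gekhtman, Shapiro, and Vainshtein \cite{GSVComplete} identified the functions on periodic band matrices with an upper generalized cluster algebra when $k<\ell$. An, Li, and Luo \cite{ALL} recently treated a Grothendieck ring of quantum affine $\mathfrak{sl}_k$ when $k=3$; they record the equality above as a conjecture. We use neither result. We also do not decide when $\cA=\Aup$, which fails for $\cD_8(4,2)$ by \cite[Example 10.12]{Fraser}.

Our method is to identify the big cell of the product with a unipotent subgroup of a loop group, which has a cluster structure by Geiss, Leclerc, and Schr\"oer \cite{GLSKM}. The identification uses series expansions of rational functions, in the spirit of the Hankel coordinates of \cite{GSVToda,FKRD}. We then homogenize the seed, as was done for flag varieties in \cite{GLSFlag} and for Cox rings by Francone \cite{Francone}. In those works the homogenizing variables are frozen. The new point is that here they can be mutated. The divisor-by-divisor argument is that of the Starfish Lemma \cite{FP}, and our use of volume forms and families of coefficients follows the viewpoint of \cite{GHK}.

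\medskip

{\it Organization.} Section~\ref{sec:loci} introduces the varieties and their rings. Section~\ref{sec:bg} reviews generalized cluster algebras and unipotent groups. Section~\ref{sec:word} selects a reduced word, and Section~\ref{sec:pl} studies the Pl\"ucker coordinates attached to it. Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:D} applies it to $\cD$. Section~\ref{sec:ex} works out an example with $p<k$. Two computational proofs are postponed to Section~\ref{sec:proofs}.

\section{Cyclic symmetry loci and products of Grassmannians}\label{sec:loci}
We set up a class of varieties which includes the components of cyclic symmetry loci.

Fix $\ell\ge2$, distinct numbers $\lam_1,\dots,\lam_p\in\C^*$, and integers $m_1,\dots,m_p\in[0,\ell]$. Put
\[
k=\sum_a m_a,\qquad \cX=\prod_a\Gr(m_a,\ell).
\]
Call $a$ {\sl active} if $0<m_a<\ell$. {\sl We assume throughout that at least two indices are active.}

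Represent a point of $\cX$ by $m_a\times\ell$ matrices $W_a$, with $\det W_a=1$ if $m_a=\ell$. Write $\Delta^a_J$ for the maximal minor of $W_a$ in columns $J$. For $i\in[\ell]$ and $s\in\Z$ set
\[
v_{i+s\ell}=(\lam_a^sW_ae_i)_{a\in[p]}\in V:=\bigoplus_a\C^{m_a}=\C^k .
\]
For a $k$-subset $I\subset\Z$, let $\Delta_I=\det(v_b)_{b\in I}$, with columns in increasing order. This is a multilinear form in the Pl\"ucker coordinates of the active factors.

\begin{defn}\label{def:R}
Partition the active indices into {\sl blocks} $G$, in any way such that $m_a$ has a constant value $m_G$ on each block. Define
\[
R=\bigotimes_G\C\bigl[\Gr(m_G,\ell)^{|G|}\bigr],
\]
where each tensor factor is the homogeneous coordinate ring for the Segre product of the Pl\"ucker embeddings. Thus $R$ has one grading for each block, and $\Delta_I$ has degree $(1,\dots,1)$. Let $Y_G\in R$ be a nonzero scalar multiple of $\prod_{a\in G}\Delta^a_{[m_a]}$.
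\end{defn}

The ring $R$ is a normal domain, being a ring of torus invariants in a tensor product of Grassmannian coordinate rings. Its spectrum is a product of cones. Removing the vertex of each cone deletes a set of codimension at least two and leaves a torus bundle $\hX\to\cX$. Hence $R=\bigcap_F\cO_F$, the intersection of the local rings of the prime divisors $F\subset\hX$.

For active $a$, let $E_a$ be the prime divisor $\Delta^a_{[m_a]}=0$, in $\cX$ or in $\hX$. The complement of these divisors in $\cX$ is an affine space $\Omega$, the {\sl big cell}. Its preimage $\hO\subset\hX$ has coordinate ring $\C[\hO]=\C[\Omega][Y_G^{\pm1}]$.

Now suppose that $n=p\ell$ and that the $\lam_a$ are the $p$th roots of $(-1)^{k-1}$. The rows of the matrix $(v_1\cdots v_n)$ are eigenvectors of $\rho^\ell$. Taking the row span identifies $\cX$ with a component of $\Gr(k,n)^{\rho^\ell}$, and every component arises in this way \cite[Proposition 4.1]{Fraser}. If $I$ lies in an interval of $n$ integers, then $\Delta_I$ is the Pl\"ucker coordinate indexed by $I$ modulo $n$. In the eigenbasis, the embedding of $\cX$ is the Segre--Pl\"ucker embedding \cite[Remark 4.6]{Fraser}. So the homogeneous coordinate ring of the component is the diagonal subalgebra
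\begin{equation}\label{eq:diag}
\C[\cX]=\bigoplus_{e\ge0}R_{(e,\dots,e)},
\end{equation}
which is all of $R$ when there is only one block.

\section{Background}\label{sec:bg}
We fix conventions for seeds and state the result of \cite{GLSKM} that we need.

\subsection{Generalized cluster algebras}
\begin{defn}\label{def:seed}
A {\sl seed} $\Sigma$ consists of the following data.
\begin{itemize}
\item A finite list $(x_h)$ of mutable variables, frozen variables, and {\sl constants}. The variables are algebraically independent over $\C$, and the constants lie in $\C^*$.
\item An integer matrix $\tilde B=(b_{hi})$, with a row for each $x_h$ and a column for each mutable variable. Its mutable part is skew-symmetric, and each column is nonzero in the row of some variable.
\item For each mutable $i$, a monic polynomial $Z_i\in\C[y]$ of degree $d_i\ge1$ with $Z_i(0)=1$.
\end{itemize}
Put $M_i^\pm=\prod_hx_h^{[\pm b_{hi}]_+}$ and $\hat y_i=M_i^+/M_i^-$. The {\sl exchange polynomial} is $P_i=(M_i^-)^{d_i}Z_i(\hat y_i)$. The mutated seed $\Sigma^i$ is obtained by replacing $x_i$ with $x_i'=P_i/x_i$, reversing the coefficients of $Z_i$, negating row and column $i$ of $\tilde B$, and replacing each other entry $b_{hj}$ with
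\[
b_{hj}+d_i\bigl([b_{hi}]_+[b_{ij}]_+-[-b_{hi}]_+[-b_{ij}]_+\bigr).
\]
\end{defn}

Constants equal to $1$ can be discarded. With no constants and palindromic $Z_i$, these are the specialized CS-seeds of \cite[Section 2.3]{Fraser}. The matrix $\tilde B\operatorname{diag}(d_i)$ mutates by the usual rule, so mutation preserves the rank of $\tilde B$ \cite[Lemma 3.2]{BFZ}. Note that $P_i$ is nonconstant and is divisible by no variable.

Let $L(\Sigma)$ be the $\C$-algebra generated by the variables and the inverses of the mutable variables. The {\sl upper bound} is $U(\Sigma)=L(\Sigma)\cap\bigcap_iL(\Sigma^i)$. The {\sl upper cluster algebra} $\Aup(\Sigma)$ is the intersection of the rings $L(\Sigma')$ over all seeds $\Sigma'$ mutation-equivalent to $\Sigma$. The variables of these seeds generate the {\sl cluster algebra} $\cA(\Sigma)$.

The next lemma is a version of \cite[Theorem 1.5]{BFZ}; see also \cite[Theorem 3.11]{GSVDouble}. Since we need it for specialized coefficients, we give a proof in Section~\ref{sec:pfupper}.

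\begin{lem}\label{lem:upper}
If the exchange polynomials of $\Sigma$ are pairwise coprime, then $U(\Sigma)\subseteq U(\Sigma^i)$ for every mutable $i$.
\end{lem}

\subsection{Unipotent groups of affine type}\label{sec:GLS}
Let $\eps_1,\dots,\eps_\ell$ be the standard basis of $\Z^\ell$. For $\gamma\in\Z^\ell$ put $|\gamma|=\sum_i\gamma_i$ and
\[
C(\gamma)=\{i+s\ell: i\in[\ell],\ s<\gamma_i\}\subset\Z .
\]
For $j\in\Z$, define $\omega^j\in\Z^\ell$ by $C(\omega^j)=(-\infty,j]$. Thus $\omega^j=\eps_1+\dots+\eps_j$ for $0\le j\le\ell$.

Let $\tilde S^0_\ell$ be the affine symmetric group, acting on $\Z$, with simple transpositions $s_1,\dots,s_\ell$. For $w\in\tilde S^0_\ell$ set $\Inv(w)=\{(b,b'):b<b',\ w^{-1}(b)>w^{-1}(b')\}$. Let $\sN(w)$ be the group of upper unitriangular $\Z\times\Z$ matrices $g$ which satisfy $g_{b+\ell,b'+\ell}=g_{b,b'}$ and whose off-diagonal entries vanish outside $\Inv(w)$. Let $D_\gamma(g)$ be the minor of $g$ with rows $(-\infty,|\gamma|]$ and columns $C(\gamma)$, computed after deleting $(-\infty,-K]$ from both sets for $K\gg0$. We have $D_{\omega^j}=1$ and $D_{\gamma+\omega^\ell}=D_\gamma$.

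Fix a reduced word $w=s_{i_1}\cdots s_{i_\delta}$ and put $w_r=s_{i_1}\cdots s_{i_r}$. Define $\gamma(r,j)\in\Z^\ell$, for $0\le r\le\delta$ and $j\in\Z$, by
\[
C(\gamma(r,j))=w_r\bigl((-\infty,j]\bigr).
\]
Then $|\gamma(r,j)|=j$. We call these vectors the {\sl vertices} of the word, and abbreviate $\gamma^r=\gamma(r,i_r)$. Step $r$ changes only the vertices with $j\equiv i_r$ modulo $\ell$. So up to a multiple of $\omega^\ell$, each vertex is one of the $\omega^j$ or one of the $\gamma^r$. Let $r^+$ be the next position after $r$ carrying the letter $i_r$, if there is one, and set
\begin{equation}\label{eq:phi}
\phi_r=\frac{D_{\gamma(r-1,i_r)}\,D_{\gamma(r,i_r)}}{D_{\gamma(r,i_r-1)}\,D_{\gamma(r,i_r+1)}} .
\end{equation}

\begin{thm}[{\cite[Theorem 3.3 and Proposition 9.1]{GLSKM}}]\label{thm:GLS}
The polynomial ring $\C[\sN(w)]$ is the ordinary cluster algebra, with frozen variables not inverted, of the following seed. The variables are $D_{\gamma^1},\dots,D_{\gamma^\delta}$. The $r$th is mutable exactly when $r^+$ exists, and then $\hat y_r=\phi_r/\phi_{r^+}$.
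\end{thm}

This is the case of type $A^{(1)}_{\ell-1}$, with the fundamental representations realized in the semi-infinite wedge space. There the extremal vectors are the wedges indexed by the sets $w_r((-\infty,j])$, so the generalized minors of \cite{GLSKM} are the $D_{\gamma^r}$. Cancelling common factors in $\phi_r/\phi_{r^+}$ gives the quiver of \cite[Section 2.4]{GLSKM} with all arrows reversed.

By the Laurent phenomenon \cite[Proposition 11.2]{FZ}, $\C[\sN(w)]$ lies in the ring $L$ of each of its seeds. It follows that the variables of any seed are irreducible (cf.~\cite{GLSFact}). Indeed, a factor of a variable is a scalar times a Laurent monomial, and a Laurent monomial in the upper bound has no negative exponent.

\section{A reduced word}\label{sec:word}
We attach an affine permutation to $\cX$ and choose a reduced word for it which passes through a particular element.

Let $\mu_i=\#\{a:m_a\ge i\}$. The vector $\mu\in\Z^\ell$ is weakly decreasing and $|\mu|=k$. From now on, $w\in\tilde S^0_\ell$ is given by $w^{-1}(i+s\ell)=i+(s+\mu_i)\ell-k$ for $i\in[\ell]$. Its inversions are
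\begin{equation}\label{eq:inv}
(i,\,j+s\ell)\quad\text{with }1\le i<j\le\ell\text{ and }0\le s<\mu_i-\mu_j,
\end{equation}
and their translates by multiples of $(\ell,\ell)$. Its length is $\delta=\sum_{i<j}(\mu_i-\mu_j)=\dim\cX$.

\begin{defn}
Let $\Gamma$ be the set of $\gamma\in\Z^\ell$ such that $\gamma+\mu$ is weakly decreasing and $\gamma_i\le\gamma_j+1$ for all $i<j$. For $\gamma\in\Gamma$ and $m\in[\ell-1]$ define
\[
I(\gamma)=C(\gamma+\mu)\setminus(-\infty,|\gamma|],\qquad h_m(\gamma)=\sum_{i\le m}\bigl(\omega^{|\gamma|}-\gamma\bigr)_i .
\]
\end{defn}

Writing $\omega=\omega^{|\gamma|}$, we have $\gamma+\mu\ge\omega$ entrywise, so that $I(\gamma)$ is a $k$-subset. Indeed, suppose $\gamma_i+\mu_i<\omega_i$. Then $\gamma_j\le\omega_i-1\le\omega_j$ for $j>i$, and $\gamma_j\le\omega_i\le\omega_j$ for $j<i$. This gives $|\gamma|<|\omega|$, a contradiction.

Let $i_0$ be the least, and $j_0-1$ the greatest, value of $m_a$ for active $a$. Put $\theta=\eps_{i_0}-\eps_{j_0}$. Since $\mu_m-\mu_{m+1}=\#\{a:m_a=m\}$, the vectors
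\begin{equation}\label{eq:dom}
\mu-\eps_{i_0},\qquad\mu+\eps_{j_0},\qquad\mu-\theta
\end{equation}
are weakly decreasing. For the third, this uses the existence of two active indices.

\begin{lem}\label{lem:word}
For any reduced word of $w$, all vertices lie in $\Gamma$, and $h_m(\gamma(r,j))$ increases weakly with $r$, starting from $0$. Moreover, one can choose the word and an index $r_*$ so that for every block $G$,
\begin{enumerate}
\item $h_{m_G}(\gamma(r_*,j))=1$ for all $j$, and
\item $\gamma(r_*,j)=\omega^j-\theta$ for $j=m_G$ and for $j=\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Comparing the residues two at a time with \eqref{eq:inv}, we see that $\gamma\in\Gamma$ if and only if every pair $b<b'$ with $b\notin C(\gamma)$ and $b'\in C(\gamma)$ belongs to $\Inv(w)$. On the other hand, a pair $b<b'$ belongs to $\Inv(v)$ exactly when some set $v((-\infty,j])$ contains $b'$ but not $b$. Finally, $v$ is a prefix of a reduced word for $w$ if and only if $\Inv(v)\subseteq\Inv(w)$ \cite[Proposition 3.1.3]{BB}. So $v$ is a prefix if and only if each $v((-\infty,j])$ is $C(\gamma)$ for some $\gamma\in\Gamma$.

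Step $r$ replaces an element $b$ of $w_{r-1}((-\infty,i_r])$ by $b'$, where $(b,b')\in\Inv(w)$. By \eqref{eq:inv},
\begin{equation}\label{eq:step}
\gamma(r,i_r)=\gamma(r-1,i_r)-\eps_i+\eps_j\quad\text{for some $i<j$ with $\mu_i>\mu_j$}.
\end{equation}
This proves the monotonicity.

Consider the lattice path from $-\theta$ to $\omega^\ell-\theta$ whose first step is $\eps_{i_0}$, whose last step is $\eps_{j_0}$, and whose other steps are the remaining $\eps_i$ in increasing order. Extended periodically, it gives the sets $w_*((-\infty,j])$ of some $w_*\in\tilde S^0_\ell$. For $0<j<\ell$ its $j$th vertex is
\[
\omega^{j-1}+\eps_{j_0}\ \ (j\le i_0),\qquad\omega^j-\theta\ \ (i_0\le j<j_0),\qquad\omega^{j+1}-\eps_{i_0}\ \ (j\ge j_0-1).
\]
These are $0/1$ vectors. By \eqref{eq:dom} they lie in $\Gamma$, as does $-\theta$. All of them have $h_m=1$ for $i_0\le m<j_0$. Thus $w_*$ is a prefix of $w$, and any word with $w_{r_*}=w_*$ works.
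\end{proof}

We fix such a word. By (1), each letter $j\in[\ell]$ occurs among the first $r_*$ positions. Let $\last j$ be the last position $r\le r_*$ at which it does. By (2),
\begin{equation}\label{eq:last}
\gamma^{\last{m_G}}=\omega^{m_G}-\theta,\qquad\gamma^{\last\ell}=\omega^\ell-\theta .
\end{equation}
There are $\ell$ frozen positions. Their vertices are $\gamma(\delta,j)=\omega^{j+k}-\mu$ for $j\in[\ell]$, and the corresponding subsets are the intervals $[j+1,j+k]$.

\section{Pl\"ucker coordinates}\label{sec:pl}
We study the degree zero functions
\[
\tau_\gamma=\Delta_{I(\gamma)}\big/\Delta_{I(\omega^{|\gamma|})}\qquad(\gamma\in\Gamma),
\]
first on the big cell and then along the divisors $E_a$.

We begin with a Laplace expansion. Put $\omega=\omega^{|\gamma|}$ and $\nu=\mu+\gamma-\omega$, so that $I(\gamma)$ consists of the numbers $i+s\ell$ with $\omega_i\le s<\omega_i+\nu_i$. The wedge of the corresponding $\nu_i$ vectors $v_{i+s\ell}$ is
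\[
\sum_{A\subseteq[p],\ |A|=\nu_i}\operatorname{Vand}(\lam_a:a\in A)\ \prod_{a\in A}\lam_a^{\omega_i}\ \bigwedge_{a\in A}W_ae_i,
\]
where Vand is the Vandermonde determinant. Multiplying over $i$ gives
\begin{equation}\label{eq:laplace}
\Delta_{I(\gamma)}=\sgn(\gamma)\sum_{\mathbf J}\mathsf v(\mathbf J)\prod_a\Bigl(\Delta^a_{J_a}\prod_{i\in J_a}\lam_a^{\omega_i}\Bigr).
\end{equation}
The sum is over tuples $\mathbf J$ of subsets $J_a\in\binom{[\ell]}{m_a}$ such that each $i$ lies in exactly $\nu_i$ of them. The coefficient $\mathsf v(\mathbf J)$ is a signed product of Vandermonde determinants; it is nonzero and depends only on $\mathbf J$. The sign $\sgn(\gamma)$ is that of the permutation which sorts $I(\gamma)$ by residue. The products $\prod_a\Delta^a_{J_a}$ are linearly independent, so no terms cancel. Every tuple in the sum satisfies
\begin{equation}\label{eq:h}
h_m(\gamma)=\sum_{i\le m}(\mu_i-\nu_i)=\sum_a\bigl(\min(m,m_a)-|J_a\cap[m]|\bigr),
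\end{equation}
and the summands on the right are nonnegative.

For $\gamma=\omega^j$, \eqref{eq:h} shows that the only tuple is $J_a=[m_a]$. Hence
\begin{equation}\label{eq:base}
\Delta_{I(\omega^j)}=\sigma_j\prod_GY_G\qquad\text{with }\sigma_j\in\C^*,
\end{equation}
and every $\tau_\gamma$ is regular on $\Omega$. The following is proved in Section~\ref{sec:pfcell}.

\begin{prop}\label{prop:cell}
There is an isomorphism of varieties $\Omega\cong\sN(w)$ which identifies $\tau_\gamma$ with $D_\gamma$ for every vertex $\gamma$.
\end{prop}

\begin{lem}\label{lem:order}
For every vertex $\gamma$ and every active $a$, we have $\ord_{E_a}\tau_\gamma=-\min(1,h_{m_a}(\gamma))$.
\end{lem}

\begin{proof}
Put $m=m_a$. By Proposition~\ref{prop:cell} and Theorem~\ref{thm:GLS}, the multilinear form $\Delta_{I(\gamma)}$ is nonzero. Its order along $E_a$ is $1$ if all tuples in \eqref{eq:laplace} have $J_a=[m]$, and is $0$ otherwise. If $h_m(\gamma)=0$, the first alternative holds by \eqref{eq:h}.

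Suppose that $h_m(\gamma)>0$ and that some tuple has $J_a=[m]$. By \eqref{eq:h} there are an index $a'\ne a$ and elements $i\in[m]\setminus J_{a'}$ and $j\in J_{a'}\setminus[m]$. Exchanging $i$ and $j$ between $J_a$ and $J_{a'}$ gives a tuple in the sum with $J_a\ne[m]$. So the second alternative holds. Now apply \eqref{eq:base}.
\end{proof}

\begin{lem}\label{lem:ratio}
Let $a$ be active and $m=m_a$. The restriction of $\tau_{\omega^\ell-\theta}/\tau_{\omega^m-\theta}$ to $E_a$ is the constant $(-1)^m\lam_a$.
\end{lem}

\begin{proof}
The restriction is defined by Lemma~\ref{lem:order}. Fix $\nu\in\{\mu,\mu-\theta\}$ and change $\omega$ from $\omega^m$ to $\omega^\ell$ in \eqref{eq:laplace}. The term of $\mathbf J$ is multiplied by $\prod_{a'}\lam_{a'}^{|J_{a'}\setminus[m]|}$. For $\nu=\mu$ this factor is $\Lambda=\prod_{a'}\lam_{a'}^{[m_{a'}-m]_+}$. For $\nu=\mu-\theta$ we have $h_m=1$, and the terms which survive on $E_a$ have $J_a\ne[m]$. For such a term the summand of $a$ in \eqref{eq:h} is $1$ and all others are $0$, so the factor is $\lam_a\Lambda$.

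It remains to compare signs. The change adds $\ell$ to the elements of residue $j>m$. The pairs whose order is reversed are $j+(s-1)\ell<i+s\ell$ with $i\le m<j$ and $1\le s\le\min(\nu_i,\nu_j)$. Since $\nu$ is weakly decreasing, there are $m\sum_{j>m}\nu_j$ of them. This number is larger by $m$ for $\mu-\theta$ than for $\mu$.
\end{proof}

\section{Generalized clusters and products of Grassmannians}\label{sec:main}
We homogenize the seed of Theorem~\ref{thm:GLS} and make the variables $Y_G$ mutable.

\subsection{Initial seed}
For a vertex $\gamma$ put
\[
x_\gamma=\tau_\gamma\prod_GY_G^{\min(1,\,h_{m_G}(\gamma))},
\]
and write $x_r=x_{\gamma^r}$ and $\tau_r=\tau_{\gamma^r}$. By Lemma~\ref{lem:order}, $x_r$ lies in $R$ and has order zero along every $E_a$. The variables $x_{\last j}$ and the frozen variables have degree $(1,\dots,1)$, by Lemma~\ref{lem:word}. The latter are scalar multiples of the $\Delta_{[j+1,j+k]}$.

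\begin{defn}[Initial seed]\label{def:init}
The seed $\Sigma$ has the variables $x_1,\dots,x_\delta$, with the mutable set and exchange matrix of Theorem~\ref{thm:GLS} and with $Z_r=1+y$. For each block $G$ we add a mutable variable $Y_G$, a constant $c_G$, and three arrows
\[
x_{\last{m_G}}\to Y_G\to x_{\last\ell},\qquad c_G\to Y_G .
\]
An arrow $h\to i$ contributes $1$ to $b_{hi}$ and $-1$ to $b_{ih}$. The constant $c_G$ is any $|G|$th root of $\prod_{a\in G}(-1)^{m_G-1}\lam_a$. We set $\xi_a=(-1)^{m_G-1}\lam_a/c_G$ and $Z_G=\prod_{a\in G}(1+\xi_ay)$.
\end{defn}

The exchange relation at $Y_G$ is therefore
\begin{equation}\label{eq:special}
Y_GY_G'=\prod_{a\in G}Q_a,\qquad Q_a=x_{\last\ell}+(-1)^{m_G-1}\lam_a\,x_{\last{m_G}} .
\end{equation}

\begin{thm}\label{thm:main}
For any choice of $\ell$, $(\lam_a)$, $(m_a)$ and blocks as in Section~\ref{sec:loci},
\[
\cA(\Sigma)\subseteq R=U(\Sigma)=\Aup(\Sigma).
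\]
\end{thm}

If all blocks are singletons, then $R$ is the Cox ring of $\cX$ and all exchange relations are binomial.

We first check that $\Sigma$ restricts to the seed of Theorem~\ref{thm:GLS} over the big cell.

\begin{lem}\label{lem:lift}
For mutable $r\in[\delta]$, the function $\hat y_r$ of $\Sigma$ equals $\phi_r/\phi_{r^+}$. Consequently $x_r'$ is $\tau_r'$ times a Laurent monomial in the $Y_G$, and $\C[\hO]\subseteq L(\Sigma)\cap\bigcap_rL(\Sigma^r)$.
\end{lem}

\begin{proof}
Replacing each $D_\gamma=\tau_\gamma$ by $x_\gamma$ in \eqref{eq:phi} multiplies $\phi_r$ by a monomial $\prod_GY_G^{\partial_G(r)}$. Fix $G$ and put $m=m_G$. If $r>r_*$, all four vertices in \eqref{eq:phi} have $h_m\ge1$, so $\partial_G(r)=0$. If $r\le r_*$, all four have $h_m\le1$. The two vertices in the numerator have the same sum as the two in the denominator. Hence
\[
\partial_G(r)=\sum_{i\le m}\bigl(2\omega^{i_r}-\omega^{i_r-1}-\omega^{i_r+1}\bigr)_i ,
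\]
which is $1$ if $i_r=m$, is $-1$ if $i_r=\ell$, and is $0$ otherwise. Thus $\partial_G(r)-\partial_G(r^+)$ is $1$ for $r=\last m$, is $-1$ for $r=\last\ell$, and is $0$ otherwise. This is exactly cancelled by the arrows at $Y_G$, which proves the first claim. The second follows since $x_r'=M_r^-(1+\hat y_r)/x_r$. The third is then the Laurent phenomenon for $\C[\Omega]$.
\end{proof}

The proof of Theorem~\ref{thm:main} occupies the next three subsections.

\subsection{The upper bound consists of regular functions}\label{sec:star}
\begin{proof}[Proof that $U(\Sigma)\subseteq R$]
For each prime divisor $F\subset\hX$ we find a seed $\Sigma_F$, equal or adjacent to $\Sigma$, with $L(\Sigma_F)\subseteq\cO_F$.

Suppose that $F$ meets $\hO$. By Lemma~\ref{lem:lift} and the end of Section~\ref{sec:GLS}, the $x_r$ and $x_r'$ are primes of the factorial ring $\C[\hO]$. The $x_r$ are pairwise non-associate, and $x_r'$ is not an associate of $x_r$ because $\tau_r'/\tau_r$ is nonconstant. So we may take $\Sigma_F=\Sigma^r$ if a mutable $x_r$ vanishes on $F$, and $\Sigma_F=\Sigma$ otherwise.

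Now let $F=E_a$ with $a\in G$. The form $Q_a$ is nonzero and multilinear, and it vanishes on $E_a$ by \eqref{eq:last} and Lemma~\ref{lem:ratio}. So its order is exactly $1$. For $a'\in G\setminus\{a\}$ we have $Q_{a'}-Q_a=\pm(\lam_{a'}-\lam_a)x_{\last{m_G}}$, so $Q_{a'}$ has order $0$. By \eqref{eq:special}, $Y_G'$ has order $0$. Thus all variables of $\Sigma^G$ are units in $\cO_{E_a}$, and we take $\Sigma_F=\Sigma^G$.
\end{proof}

\subsection{Regular functions lie in the upper bound}
\begin{proof}[Proof that $R\subseteq U(\Sigma)$]
By Lemma~\ref{lem:lift}, we need only show that $R\subseteq L(\Sigma^G)$ for each block $G$. Consider the top degree form
\[
\varpi=\Bigl(\prod_{r\text{ frozen}}x_r\Bigr)\bigwedge_r d\log x_r\wedge\bigwedge_Gd\log Y_G .
\]
Mutation changes this expression only by a sign. So $\varpi$ is regular and nowhere zero on $\Spec L(\Sigma')$ for every seed $\Sigma'$.

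If $F$ meets $\hO$, then $\C[\hO]\subseteq L(\Sigma_F)\subseteq\cO_F$. Hence $\cO_F$ is a localization of $L(\Sigma_F)$, and $\varpi$ has order $0$ along $F$. It follows that $\varpi$ is a unit of $\C[\hO]$ times $dz\wedge\bigwedge_Gd\log Y_G$, where $dz$ is a standard volume form on the affine space $\Omega$. There are $\ell$ frozen variables, each of degree $(1,\dots,1)$, so the unit is a scalar times $\prod_GY_G^\ell$.

The $E_a$ are a basis of $\operatorname{Pic}\cX$, and the canonical class is $-\ell\sum_aE_a$. Thus $dz$ has a pole of order exactly $\ell$ along each $E_a$. The same holds for $dz\wedge\bigwedge_Gd\log Y_G$, since in a local trivialization of $\hX$ we can replace the $Y_G$ by the fiber coordinates without changing this form. We conclude that {\sl $\varpi$ has order $0$ along each $E_a$}.

Let $a\in G$. By Section~\ref{sec:star}, the variables of $\Sigma^G$ define a birational map from $\hX$ to a torus which is regular at a general point of $E_a$. By the previous paragraph it is \'etale there, hence a local isomorphism. So $\cO_{E_a}$ is the local ring of a prime divisor of this torus. The irreducible polynomial $Q_a$ vanishes on that divisor, and therefore
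\[
R\subseteq\cO_{E_a}=L(\Sigma^G)_{(Q_a)} .
\]
We also have $R\subseteq L(\Sigma)\subseteq L(\Sigma^G)[Q_a^{-1}:a\in G]$. Since $L(\Sigma^G)$ is factorial, $R\subseteq L(\Sigma^G)$.
\end{proof}

\subsection{The upper bound is the upper cluster algebra}
The rows of $\tilde B$ indexed by variables need not have full column rank (cf.~Example~\ref{eg:633}). We therefore let the constants vary.

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
The whole matrix $\tilde B$ has full column rank. Indeed, the row of $c_G$ is nonzero only in the column of $Y_G$, and the last of the variables $x_1,\dots,x_\delta$ occurring in $\hat y_r$ is $x_{r^+}$. Regard the constants as indeterminates for the moment. In any seed, a pair $(\hat y_i,\hat y_j)$ with $i\ne j$ then defines a surjective homomorphism from a torus to $(\C^*)^2$. So the set $P_i=P_j=0$ has codimension two in that torus. This has two consequences.

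First, if the constants are treated as frozen variables, Lemma~\ref{lem:upper} applies to every seed. Each cluster variable then lies in every ring $L(\Sigma')$. Specializing the constants gives $\cA(\Sigma)\subseteq\Aup(\Sigma)$. Second, in any given seed the exchange polynomials are pairwise coprime for general values of the constants.

Since $\Aup(\Sigma)\subseteq U(\Sigma)=R$, it remains to show that a given $f\in R$ lies in $L(\Sigma')$, where $\Sigma'$ results from a given sequence of mutations. Keep the $\xi_a$ and the inactive $\lam_a$ fixed, and set $\lam_a=(-1)^{m_G-1}c_G\xi_a$ for $a\in G$. Let $c=(c_G)$ range over the open subset $\cC$ of a torus on which the $\lam_a$ are distinct. The ring $R$, the matrix $\tilde B$, and the polynomials $Z_G$ do not depend on $c$. By \eqref{eq:laplace}, the variables of $\Sigma(c)$ are regular functions on $\cC\times\hO$. We have proved that $R=U(\Sigma(c))$ for all $c\in\cC$. By Lemma~\ref{lem:upper}, applied to the finitely many seeds in the sequence, $f\in L(\Sigma'(c))$ for general $c$.

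Identify all the spaces $\Spec L(\Sigma'(c))$ with one variety $T$, using their variables as coordinates. We obtain a rational map $\cC\times\hO\dashrightarrow\cC\times T$ over $\cC$. It is defined at a general point of every fiber and is birational on every fiber. The open set where it is \'etale thus meets every fiber. On that set the map is injective, hence an open immersion. So $f$ becomes a rational function $\tilde f$ on $\cC\times T$ whose polar divisor contains no fiber. Its restriction to the fiber over $c$ is the expression for $f$ in $\Sigma'(c)$.

Any component of the polar divisor must therefore dominate $\cC$. If there were one, a general fiber would contain a point at which $1/\tilde f$ is regular and zero. This contradicts $f\in L(\Sigma'(c))$ for general $c$. Hence $\tilde f$ is regular, and $f\in L(\Sigma'(c))$ for all $c\in\cC$.
\end{proof}

\section{The distinguished component}\label{sec:D}
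We now specialize to $\cD=\cD_n(k,\ell)$, where $n=p\ell$ with $p,\ell\ge2$ and $2\le k\le n-2$.

Write $k=\alpha p+\beta$ with $0\le\beta<p$, and put $q^{1/2}=e^{\pi\sqrt{-1}/p}$. The component $\cD$ contains Karp's totally positive point, which is spanned by the vectors $(1,\zeta,\dots,\zeta^{n-1})$ for the $k$ roots of $\zeta^n=(-1)^{k-1}$ nearest to $1$ \cite[Theorem 1.1]{Karp}. So $m_a$ is the multiplicity of $\lam_a$ in the list $q^{j-(k-1)/2}$, $0\le j<k$. Since $q^{p/2}=-1$, the $\lam_a$ with $m_a=m$ are
\begin{equation}\label{eq:eig}
(-1)^{m-1}q^{j-(d-1)/2}\quad(0\le j<d),\qquad(m,d)=(\alpha+1,\beta)\text{ or }(\alpha,p-\beta).
\end{equation}
At least two indices are active. We take one block for each value of $m_a$ on the active indices.

By \eqref{eq:laplace}, the numbers $\sigma_j$ in \eqref{eq:base} have equal absolute values. Their ratios are positive, as one sees at Karp's point. So they are equal, and we scale the $Y_G$ so that all $\sigma_j=1$.

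\begin{thm}\label{thm:D}
One can take all constants of $\Sigma$ equal to $1$. The exchange relation of a block $G$ of size $d$ is the orbifold Ptolemy relation
\begin{equation}\label{eq:ptolemy}
Y_GY_G'=\sum_{s=0}^d{d\brack s}_q\,x_{\last{m_G}}^s\,x_{\last\ell}^{d-s},
\end{equation}
with symmetric $q$-binomial coefficients. Moreover:
\begin{enumerate}
\item If $p\ge k$, or $p\ge n-k$, or $p\mid k$, then $\cA(\Sigma)\subseteq\C[\cD]=\Aup(\Sigma)$, and the initial variables are Pl\"ucker coordinates.
\item Otherwise there are two blocks, of sizes $\beta$ and $p-\beta$, and $\C[\cD]=\bigoplus_e\Aup(\Sigma)_{(e,e)}$.
\item If $p\ge k$, the reduced word can be chosen so that $\Sigma$ is Fraser's seed $\Sigma_n(k,\ell)$. Hence $\cA_n(k,\ell)\subseteq\C[\cD]=\Aup_n(k,\ell)$.
\end{enumerate}
\end{thm}

We recall the seed $\Sigma_n(k,\ell)$ from \cite[Definitions 7.1 and 7.2]{Fraser}.\footnote{The formulas for the subsets in \cite[Definition 7.1]{Fraser} have misprinted indices. We follow Figure 3 and the proof of Lemma 7.8 in that paper.} Let $I_1=\{1,1+\ell,\dots,1+(k-1)\ell\}$. For $1\le r\le k(\ell-1)$, obtain $I_{r+1}$ from $I_r$ by deleting $r$ and inserting the $r$th positive integer not congruent to $1$ modulo $\ell$. The variables are $X_i=\Delta_{I_i}$, and the first $(k-1)(\ell-1)$ are mutable. There are arrows
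\begin{equation}\label{eq:fraser}
X_{i+1}\to X_i\to X_{i+\ell}\to X_{i+1}\qquad\text{for each mutable }i .
\end{equation}
The polynomial at $X_1$ is $\sum_s{k\brack s}_qy^s$, and the others are $1+y$.

\begin{proof}
By \eqref{eq:eig} we can take $c_G=1$, and then $Z_G=\prod_{j=0}^{d-1}(1+q^{j-(d-1)/2}y)$. The $q$-binomial theorem gives \eqref{eq:ptolemy}. There are two blocks exactly when $\beta>0$ and $1\le\alpha\le\ell-2$. So (1) and (2) follow from Theorem~\ref{thm:main} and \eqref{eq:diag}. When there is one block, \eqref{eq:step} gives $h_{m_G}(\gamma^r)\ge1$ for every $r$, so that $Y_G=\Delta_{I(0)}$ and $x_r=\Delta_{I(\gamma^r)}$.

For (3), we have $\mu=(k,0,\dots,0)$ and $\delta=k(\ell-1)$. Take $i_r\equiv r$ modulo $\ell$. In one-line notation, each step moves the value $1$ to the right past the next value not congruent to $1$. After $\delta$ steps the inversions are those in \eqref{eq:inv}, so this is a reduced word for $w$. The set $C(\gamma^r)$ is the union of $(-\infty,0]$ with the first $r$ positive integers not congruent to $1$. Thus
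\[
\gamma^r=\omega^{r+1}-\eps_1\quad(1\le r<\ell),\qquad\gamma^\ell=\omega^\ell-\eps_1+\eps_2,
\]
and Lemma~\ref{lem:word} holds with $r_*=\ell$. Also $I(\gamma^r)=I_{r+1}$, so $Y_G=X_1$ and $x_r=X_{r+1}$.

Here $r^+=r+\ell$, so the mutable variables of the two seeds agree. We have
\[
\frac{\phi_r}{\phi_{r^+}}=\frac{\tau_{r-\ell}\,\tau_{r+1}\,\tau_{r+\ell-1}}{\tau_{r+\ell}\,\tau_{r-1}\,\tau_{r-\ell+1}},
\]
where factors with nonpositive index are omitted. These give the arrows of \eqref{eq:fraser} which avoid $X_1$. The remaining arrows $X_2\to X_1\to X_{\ell+1}$ are the ones added in Definition~\ref{def:init}.
\end{proof}

\begin{cor}[TP tests]\label{cor:TP}
Let $\Sigma'$ be any seed mutation-equivalent to $\Sigma$. A point of $\cD$ is totally positive if and only if it has a lift to $\hX$ at which all variables of $\Sigma'$ are positive.
\end{cor}

In case (1) this test has $\dim\cD+1$ functions, so it is efficient in the sense of \cite[Definition 6.1]{Fraser}. For Fraser's initial seed the statement is \cite[Lemma 7.8]{Fraser}.

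\begin{proof}
All cluster variables are regular, and the coefficients in \eqref{eq:ptolemy} are nonnegative because $d\le p$. So the condition is unchanged by mutation. For $\Sigma$ it defines the set
\[
\mathcal P=\{X\in\Omega:\tau_r(X)>0\text{ for all }r\}\cong\mathbb R_{>0}^\delta,
\]
which contains the totally positive part $\cD_{>0}$. We show that $\cD_{>0}$ is open and closed in $\mathcal P$.

Karp's point is a smooth real point of the real variety $\cD$, so $\cD_{>0}$ is Zariski dense. Each ratio $\Delta_I/\Delta_{I(0)}$ is a Laurent polynomial in the $\tau_r$ which is real on $\cD_{>0}$. It therefore has real coefficients, and openness follows. A limit point of $\cD_{>0}$ in $\mathcal P$ is totally nonnegative, and its Pl\"ucker coordinates indexed by cyclic intervals are nonzero. It has the Grassmann necklace of the top positroid cell, so it is totally positive \cite{Postnikov}.
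\end{proof}

\section{An example with \texorpdfstring{$p<k$}{p<k}}\label{sec:ex}
We revisit the smallest case with two blocks.

\begin{example}\label{eg:633}
For $\cD_6(3,3)=\Gr(1,3)\times\Gr(2,3)$ we have $(\lam_1,\lam_2)=(1,-1)$ and $\mu=(2,1,0)$. The ring $R$ is the polynomial ring in $A_i=\Delta^1_{\{i\}}$ and $B_i=\Delta^2_{[3]\setminus i}$ for $i\in[3]$. Take the word $s_1s_2s_1s_3$. The frozen variables are $\Delta_{234}$, $\Delta_{345}$, and $\Delta_{456}=\Delta_{123}$. Up to scalars, the mutable variables are $Y_{\{1\}}=A_1$, $x_1=A_2$, and $Y_{\{2\}}=B_3$. Their exchange relations read
\[
2A_1B_1=\Delta_{123}+\Delta_{234},\qquad2A_2B_2=\Delta_{234}+\Delta_{345},\qquad2A_3B_3=\Delta_{345}+\Delta_{123}.
\]
The exchange graph is a cube. Deleting the clusters $\{A_1,A_2,A_3\}$ and $\{B_1,B_2,B_3\}$ leaves a hexagon. Each cluster on the hexagon yields two Pl\"ucker coordinates; for instance, $\{A_1,A_2,B_3\}$ yields $A_1B_3\propto\Delta_{124}$ and $A_2B_3\propto\Delta_{125}$. This recovers the hexagon of \cite[Example 10.7]{Fraser}, for which a mutation rule was left open there.
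\end{example}

\begin{prop}\label{prop:no}
The ring $\C[\cD_6(3,3)]$ is not the upper cluster algebra of any seed whose frozen variables are $\Delta_{123},\Delta_{234},\Delta_{345}$.
\end{prop}

\begin{proof}
The ring has dimension $5$, so such a seed has two mutable variables $x,y$. Let $\mathbb F$ be the field generated by the frozen variables. Extending scalars to $\mathbb F$ turns $\C[\cD]$ into the Laurent polynomial ring in $A_1/A_3$ and $A_2/A_3$. These two units are then monomials in $x,y$ over $\mathbb F$, and they are algebraically independent. So a positive power of $x$ is a unit of this ring, hence of $\mathbb F[(x')^{\pm1},y^{\pm1}]$. It follows that the exchange polynomial of $x$ does not involve $y$. The mutable part of $\tilde B$ is therefore zero, and the upper cluster algebra is generated by $x,x',y,y'$ and the three frozen variables. But the Segre ring of $\mathbb P^2\times\mathbb P^2$ needs nine generators.
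\end{proof}

\section{Remaining proofs}\label{sec:proofs}
\subsection{Proof of Lemma~\ref{lem:upper}}\label{sec:pfupper}
Let $f\in U(\Sigma)$ and $j\ne i$. We must show that $f\in L'':=L((\Sigma^i)^j)$. Let $P_j'$ and $\hat y_j'$ refer to the seed $\Sigma^i$, and put $x_j'=P_j/x_j$ and $x_j''=P_j'/x_j$. We have $f\in L(\Sigma^i)\subseteq L''[1/P_j']$. So it suffices to show that $f\in\cO:=L''_{(Q)}$ for each prime factor $Q$ of $P_j'$. We will show that $x_i$ and $x_j'$ are units of $\cO$, whence $f\in L(\Sigma^j)\subseteq\cO$.

If $b_{ji}=0$, then $P_j'=P_j$ and $x_j'=x_j''$. The element $x_i=P_i/x_i'$ is a unit by coprimality.

Otherwise we may assume $b:=b_{ji}>0$, because negating $\tilde B$ and reversing all $Z_h$ changes no exchange relation. Let $S$ be the Laurent polynomial ring in the variables of $\Sigma^i$ other than $x_j$. Put $\zeta=Z_i(\hat y_i)\in1+x_jS[x_j]$. The mutation rules give
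\[
x_i\in S^\times\zeta,\qquad M_j^-\in S^\times\zeta^b,\qquad\hat y_j=\hat y_j'\zeta^{-b},\qquad\hat y_j'\in S^\times .
\]
Therefore
\[
P_j\in S^\times\zeta^{bd_j}Z_j(\hat y_j'\zeta^{-b})\subseteq S^\times P_j'+x_jS[x_j],
\]
and so $x_j'\in S^\times x_j''+S[x_j]$. The residue field of $\cO$ is $\operatorname{Frac}(S/Q)(x_j'')$, with $x_j''$ transcendental, and $x_j$ maps to zero in it. Thus both $x_i$ and $x_j'$ have nonzero residues. \qed

\subsection{Proof of Proposition~\ref{prop:cell}}\label{sec:pfcell}
Give $\C[t^{\pm1}]^\ell$ the basis $e_{i+s\ell}=t^se_i$. By \eqref{eq:inv}, $\sN=\sN(w)$ becomes the group of upper unitriangular $\ell\times\ell$ matrices $u(t)$ with
\[
u_{ij}\in\operatorname{span}\{t^{-s}:0\le s<\mu_i-\mu_j\}\qquad(i<j).
\]
The isomorphism will be the composite of three maps, constructed in Steps 1, 2 and 4.

\smallskip
{\it Step 1: parametrizing the cell.} Given $u\in\sN$, let $W_a$ consist of the first $m_a$ rows of $u(\lam_a)$. The coordinates on $\Omega$ are the entries $(i,j)$, $i\le m_a<j$, of the reduced row echelon forms of the $W_a$. Such an entry is $u_{ij}(\lam_a)$ plus a polynomial in entries of $u(\lam_a)$ nearer the diagonal. Exactly $\mu_i-\mu_j$ indices $a$ satisfy $i\le m_a<j$. By interpolation and induction on $j-i$, we obtain an isomorphism $\sN\cong\Omega$.

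Define $\pi\colon\C[t^{\pm1}]^\ell\to V$ by $\pi(f)=(f_i(\lam_a))_{a\in[p],\,i\le m_a}$. For our representatives, $v_b=\pi(ue_b)$.

\smallskip
{\it Step 2: an automorphism of $\sN$.} Let $\psi_i=\prod_{a:\,m_a\ge i}(1-t/\lam_a)$, of degree $\mu_i$, and let $\Psi=\operatorname{diag}(\psi_i)$. Then $\pi\Psi=0$. Expand $g=\Psi^{-1}u^{-1}\Psi$ in Laurent series at $t=0$. There is a unique factorization $g=g_+g_-$ into upper unitriangular $\ell\times\ell$ matrices whose off-diagonal entries lie in $t\C[[t]]$ and $\C[t^{-1}]$ respectively. It is computed by induction on $j-i$ from
\[
(g_+)_{ij}+(g_-)_{ij}=(u^{-1})_{ij}\,\psi_j/\psi_i-\sum_{i<h<j}(g_+)_{ih}(g_-)_{hj}.
\]
The same induction shows that $g_-\in\sN$. Since $\psi_j/\psi_i\in1+t\C[[t]]$, multiplying by this series and discarding positive powers of $t$ is an invertible linear operation on $(u^{-1})_{ij}$. The sum involves only entries nearer the diagonal. Hence $u\mapsto g_-$ is an automorphism of the variety $\sN$.

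\smallskip
{\it Step 3: comparing determinants.} Let $\gamma\in\Gamma$ and $\omega=\omega^{|\gamma|}$. Put $\eta=-\mu-K\omega^\ell$ with $K\gg0$, and define
\[
H=\bigoplus_it^{\eta_i}\C[[t]]e_i,\qquad H_0=H\Big/\bigoplus_it^{\omega_i}\C[[t]]e_i,\qquad H_1=\operatorname{span}\{e_b:b\in C(\gamma+\mu)\setminus C(\eta)\}.
\]
Let $\pr\colon H\to H_0$ be the projection. The group $\sN$ preserves $H$, because $\eta_j-\eta_i=\mu_i-\mu_j$. It also preserves $H_1$, because $\gamma+\mu$ is weakly decreasing, and it acts there unipotently. The matrix $\Psi g_+$ is upper triangular and congruent to the identity modulo $t$. Since $\eta$ is weakly increasing, it preserves $H$. It sends each $e_b$ to $e_b$ plus later basis vectors, so it induces a unipotent operator on $H_0$.

Write $e_C$ for the increasing wedge of the $e_b$ with $b\in C\setminus C(\eta)$. Let $J=C(\gamma+\mu)\setminus C(\gamma)$. Define $\Xi_\gamma=\pm e_J$ by $e_{C(\gamma+\mu)}=e_{C(\gamma)}\wedge\Xi_\gamma$, and put $\sigma(\gamma)=\pi(\Xi_\gamma)\in\bigwedge^kV=\C$. This number depends on neither $u$ nor $K$. We claim that
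\begin{equation}\label{eq:det}
\Delta_{I(\gamma)}=\sigma(\gamma)\,D_\gamma(g_-).
\end{equation}

Consider the map $\Phi=(\pr,\pi u)\colon H_1\to H_0\oplus V$. In the standard bases it is block triangular, with determinant $\Delta_{I(\gamma)}$. Now replace the basis vector $e_b$ of $H_1$ by $u^{-1}\Psi e_b$ if $b\in C(\gamma)$, and by $u^{-1}e_b$ if $b\in J$. This change of basis is a unitriangular one followed by $u^{-1}$, so it has determinant $1$. We have
\[
\Phi(u^{-1}\Psi e_b)=(\pr\Psi g_+g_-e_b,\ 0),\qquad\Phi(u^{-1}e_b)=(*,\ \pi e_b).
\]
So $\det\Phi$ is $\sigma(\gamma)$ times the minor of $g_-$ with rows $C(\omega)\setminus C(\eta)$ and columns $C(\gamma)\setminus C(\eta)$. Because $g_-$ is unitriangular and preserves $H$, that minor is $D_\gamma(g_-)$. This proves \eqref{eq:det}.

\smallskip
{\it Step 4: absorbing the scalars.} Suppose that $\gamma$ and $\gamma+\eps_i$ both lie in $\Gamma$. Put $b=i+\gamma_i\ell$ and $b'=b+\mu_i\ell$. Let $\iota$ count the elements of $C(\gamma)$ greater than $b$, and let $\iota'$ count the elements of $C(\gamma+\mu)$ greater than $b'$. The inequalities defining $\Gamma$, for both vectors, give
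\[
\iota=\sum_{j>i}(\gamma_j-\gamma_i),\qquad\iota'=\sum_{j<i}(\gamma_j+\mu_j-\gamma_i-\mu_i-1).
\]
So $\iota+\iota'$ is $|\gamma|-\ell\gamma_i$ plus an integer depending only on $i$.

By the definition of $\Xi$,
\[
e_b\wedge\Xi_{\gamma+\eps_i}=(-1)^{\iota+\iota'}\,\Xi_\gamma\wedge e_{b'} .
\]
Let $z_i$ be the leading coefficient of $\psi_i$, so that $\Psi e_b=e_b+\dots+z_ie_{b'}$. Without changing either side, we may replace $e_b$ by $\Psi e_b$ on the left and $e_{b'}$ by $z_i^{-1}\Psi e_b$ on the right. Since $\pi\Psi e_b=0$, we obtain
\[
\sigma(\gamma+\eps_i)=(-1)^{\iota+\iota'+k}z_i^{-1}\sigma(\gamma)=(-1)^{|\gamma|}\kappa_b\,\sigma(\gamma).
\]
Here $\kappa_b\in\C^*$ depends only on $b$, and $\kappa_{b+\ell}=(-1)^\ell\kappa_b$.

Every vertex is joined to $0$ by unit steps through vertices. Indeed, the vertices $\gamma(r,j)$ with $r$ fixed form a lattice path, and consecutive paths meet. Also $\sigma(0)\ne0$ by \eqref{eq:base} and \eqref{eq:det}. It follows that every vertex $\gamma$, with $\omega=\omega^{|\gamma|}$, satisfies
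\[
\frac{\sigma(\gamma)}{\sigma(\omega)}=\prod_{b\in C(\gamma)\setminus C(\omega)}\kappa_b\ \prod_{b\in C(\omega)\setminus C(\gamma)}\kappa_b^{-1};
\]
the signs $(-1)^{|\gamma|}$ cancel along a path whose endpoints have the same coordinate sum. Conjugation by the $\Z\times\Z$ matrix $\kappa=\operatorname{diag}(\kappa_b)$ preserves periodicity, so it is an automorphism of $\sN$. By \eqref{eq:det},
\[
\tau_\gamma=\frac{\sigma(\gamma)}{\sigma(\omega)}D_\gamma(g_-)=D_\gamma(\kappa^{-1}g_-\kappa).
\]
The map $(W_a)\mapsto\kappa^{-1}g_-\kappa$ is the required isomorphism. \qed

\end{document}
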